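# A short proof of the normality of smooth statistics for planar determinantal point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haimi and Romero proved that the higher cumulants of smooth linear statistics tend to zero for planar determinantal processes with localized reproducing kernels. We give a one-page proof. All the cancellation comes from the identity $\log(e^{-tc}T)=\log T-tcI$, which lets us replace the test function by its increments. The proof needs only Lipschitz test functions and gives an explicit bound on every cumulant. For translation-invariant processes, the same identity removes the decay hypothesis on the kernel.

## 1. Results and background

Integrals are over $\mathbb C$ with area measure. A *reproducing kernel* is a measurable function $K:\mathbb C^2\to\mathbb C$ such that, for all $x,y$,

$$K(x,y)=\overline{K(y,x)},\qquad \int K(x,u)K(u,y)\,du=K(x,y).$$

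Thus $Ph(x)=\int K(x,y)h(y)\,dy$ is the orthogonal projection onto a reproducing kernel Hilbert space $\mathcal H\subset L^2(\mathbb C)$. With $K_x=K(\cdot,x)\in\mathcal H$, we have $h(x)=\langle h,K_x\rangle$ for $h\in\mathcal H$.

A bounded reproducing kernel is the correlation kernel of a unique determinantal point process $\mathcal X$ [S1, Theorem 3]. For a real, bounded, measurable, compactly supported $f$, put $X(f)=\sum_{x\in\mathcal X}f(x)$, and let $C_k(f)$ be the $k$-th cumulant of $X(f)$. For a family of kernels $K_\rho$ we write $X_\rho(f)$ and $C_{\rho,k}(f)$.

**Theorem 1.** *Let $(K_\rho)_{\rho>0}$ be reproducing kernels with $|K_\rho(x,y)|\le\phi_\rho(x-y)$, where*

$$\sup_{\rho,z}\frac{\phi_\rho(z)}{\rho}<\infty,\qquad \sup_\rho\int\phi_\rho<\infty,\qquad \lim_{\rho\to\infty}\rho\int|z|^3\phi_\rho(z)\,dz=0. \tag{H}$$

*Let $f$ be real, compactly supported and Lipschitz. Then $C_{\rho,k}(f)\to0$ as $\rho\to\infty$, for every $k\ge3$. Consequently:*

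*(i) If $\operatorname{Var}X_\rho(f)\to\sigma^2\in[0,\infty)$, then $X_\rho(f)-\mathbb EX_\rho(f)\to\mathcal N(0,\sigma^2)$ in distribution.*

*(ii) If $\liminf\operatorname{Var}X_\rho(f)>0$, then $(X_\rho(f)-\mathbb EX_\rho(f))/\sqrt{\operatorname{Var}X_\rho(f)}\to\mathcal N(0,1)$ in distribution.*

For $f\in C^3$ and continuous $\phi_\rho$, this is the main theorem of Haimi and Romero [HR].

### Previous work

Soshnikov [S2] proved a general central limit theorem when the variance grows at least like a power of the mean. For smooth planar statistics the variance is typically bounded. That regime was treated under analyticity assumptions by Rider and Virág [RV], by Ameur, Hedenmalm and Makarov [AHM], and by Berman [Be].

To my knowledge, the only previous proof under (H) alone is that of [HR], which streamlines [AHM]. It writes the cumulant as an integral with one extra variable, localizes that variable, and Taylor expands a function of $k$ points to second order. It then cancels the resulting terms case by case, using five combinatorial identities and a complex conjugation argument.

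The closest later work is by Krishnapur and Yogeshwaran [KY]. They prove central limit theorems for Hölder and Sobolev statistics of stationary point processes whose truncated correlation functions satisfy an integral identity and integrability conditions. Their proof uses identities for multilinear cumulants and a variant of Marcinkiewicz's theorem. They already derive the cancellation from an exact identity, as we do. Their theorems concern dilations of a single stationary process, so they do not contain Theorem 1.

### What is new

The main contribution is a short proof of Theorem 1 through the following inequality.

**Theorem 2.** *Let $K$ be a reproducing kernel with $|K|\le A$ and $\sup_x\int|K(x,y)|\,dy\le M$, where $M\ge1$. For every real, bounded, measurable, compactly supported $f$ and every $k\ge2$,*

$$|C_k(f)|\le k^{2k}M^{k-1}A\iint|f(x)-f(y)|^k\,|K(x,y)|\,dx\,dy .$$

We keep the extra integration variable of [AHM], and our one estimate resembles the remainder estimate in [HR]. The new step is Lemma 3. It replaces the localization, the Taylor expansion of the test function, the combinatorial identities and the case analysis. We also need no truncated correlation functions, stationarity or Marcinkiewicz theorem.

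Section 2 contains the whole proof. Section 3 gives two complements that the proof does not use: a central limit theorem for translation-invariant kernels with no decay assumption, and an example showing that the last condition in (H) is sharp.

## 2. The proof

We use two standard facts.

The first is the method of moments [Bi, Theorem 30.2]: if all cumulants converge to those of a normal law, possibly degenerate, then the variables converge in distribution to that law.

The second is the cumulant formula for determinantal processes [S2, Lemma 1]:

$$C_k(f)=\sum_{\mathbf n}a_{\mathbf n}\int\prod_{j=1}^m f(x_j)^{n_j}\;K(x_1,x_2)K(x_2,x_3)\cdots K(x_m,x_1)\,dx_1\cdots dx_m. \tag{1}$$

Here $\mathbf n=(n_1,\dots,n_m)$ runs over all tuples of positive integers with sum $k$, of any length $m$, and

$$a_{\mathbf n}=\frac{(-1)^{m-1}}{m}\,\frac{k!}{n_1!\cdots n_m!}.$$

By the multinomial theorem, $\sum_{\mathbf n}|a_{\mathbf n}|\le\sum_{m=1}^k m^{k-1}\le k^k$.

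Formula (1) is the expansion in $t$ of $\log\mathbb Ee^{tX(f)}=\log\det(I+(e^{tf}-1)K)$. It also holds for non-reproducing kernels, and it contains none of the cancellation we need.

For a bounded real function $g$, define operators on $\mathcal H$ by

$$T_gh=P(gh),\qquad L_k(g)=\sum_{\mathbf n}a_{\mathbf n}\,T_{g^{n_1}}\cdots T_{g^{n_m}}.$$

Writing out each $P$ gives, as an iterated integral,

$$\langle L_k(g)K_{x_0},K_{x_0}\rangle=\sum_{\mathbf n}a_{\mathbf n}\int\Big[\prod_{j=1}^mK(x_{j-1},x_j)\,g(x_j)^{n_j}\Big]K(x_m,x_0)\,dx_m\cdots dx_1. \tag{2}$$

**Lemma 3 (recentering).** *Let $K$ be a bounded reproducing kernel, and let $f$ be as in Theorem 2. For $k\ge2$,*

$$C_k(f)=\int\big\langle L_k\big(f-f(x_0)\big)K_{x_0},K_{x_0}\big\rangle\,dx_0 .$$

*Proof.* Take $g=f$ in (2) and integrate in $x_0$. Since $\int K(x_m,x_0)K(x_0,x_1)\,dx_0=K(x_m,x_1)$, the right side becomes that of (1). Hence

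$$C_k(f)=\int\langle L_k(f)K_{x_0},K_{x_0}\rangle\,dx_0. \tag{3}$$

Fubini's theorem applies because $x_1,\dots,x_m$ range over $\operatorname{supp}f$, and $\int|K(x_m,x_0)K(x_0,x_1)|\,dx_0\le\sup|K|$ by Cauchy–Schwarz.

Now let $g$ be bounded and real, and let $t$ be small and real. Since $T_1=I$ on $\mathcal H$, the positive invertible operator $T_{e^{tg}}$ equals $I+\sum_{n\ge1}t^nT_{g^n}/n!$. Substituting this into $\log(I+Y)=\sum_{m\ge1}(-1)^{m-1}Y^m/m$ gives

$$\log T_{e^{tg}}=\sum_{k\ge1}\frac{t^k}{k!}L_k(g).$$

All these series converge absolutely in norm when $|t|\,\|g\|_\infty<\log2$.

For a real constant $c$ we have $T_{e^{t(f-c)}}=e^{-tc}\,T_{e^{tf}}$, so

$$\log T_{e^{t(f-c)}}=\log T_{e^{tf}}-tcI.$$

Only the coefficient of $t$ changes. Therefore $L_k(f-c)=L_k(f)$ for all $k\ge2$ and all $c$. For each $x_0$, apply this to the integrand of (3) with $c=f(x_0)$. ∎

**Proof of Theorem 2.** By Lemma 3, formula (2) and the bound $|K(x_m,x_0)|\le A$,

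$$|C_k(f)|\le A\sum_{\mathbf n}|a_{\mathbf n}|\int\prod_{j=1}^m|f(x_j)-f(x_0)|^{n_j}\,\prod_{j=1}^m|K(x_{j-1},x_j)|\;dx_0\cdots dx_m.$$

Put $d_i=|f(x_i)-f(x_{i-1})|$. Each $|f(x_j)-f(x_0)|$ is at most $d_1+\dots+d_m$, so the first product is at most

$$(d_1+\dots+d_m)^k\le m^{k-1}(d_1^k+\dots+d_m^k).$$

In the term containing $d_i^k$, integrate out the variables from the two ends of the chain: first $x_0,\dots,x_{i-2}$, then $x_m,\dots,x_{i+1}$, in these orders. Each of these $m-1$ integrations contributes a factor at most $M$. What remains is

$$J=\iint|f(x)-f(y)|^k|K(x,y)|\,dx\,dy.$$

Hence $|C_k(f)|\le A\sum_{\mathbf n}|a_{\mathbf n}|\,m^kM^{m-1}J\le k^{2k}M^{k-1}AJ$. ∎

**Proof of Theorem 1.** Let $k\ge3$ and $S=\operatorname{supp}f$. Since $f$ is bounded and Lipschitz, there is a constant $B=B(f,k)$ such that

$$|f(x)-f(y)|^k\le B\,|x-y|^3\big(1_S(x)+1_S(y)\big).$$

By (H), Theorem 2 applies to $K_\rho$ with $A=O(\rho)$ and $M=O(1)$. It gives

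$$|C_{\rho,k}(f)|\le O(\rho)\cdot2B|S|\int|z|^3\phi_\rho(z)\,dz\longrightarrow0.$$

Part (i) follows by the method of moments. In part (ii), the standardized variable has mean $0$, variance $1$, and $k$-th cumulant $C_{\rho,k}(f)/(\operatorname{Var}X_\rho(f))^{k/2}\to0$ for $k\ge3$. The method of moments applies again. ∎

## 3. Two complements

### 3.1. Translation-invariant kernels need no decay

Haimi and Romero apply their theorem to dilations of a kernel with $|K(x,y)|=\phi(x-y)$, assuming $\int(1+|z|^3)\phi(z)\,dz<\infty$. Lemma 3 lets us drop this assumption.

**Theorem 4.** *Let $K\ne0$ be a reproducing kernel with $|K(x,y)|=\phi(x-y)$, and let $K_\rho(x,y)=\rho K(\sqrt\rho\,x,\sqrt\rho\,y)$. Let $f\neq0$ be real, compactly supported and Lipschitz. Then $\mathbb EX_\rho(f)=\rho\,\phi(0)\int f$,*

$$\operatorname{Var}X_\rho(f)\to\sigma_f^2:=\frac12\iint(u\cdot\nabla f(x))^2\phi(u)^2\,dx\,du\in(0,\infty],$$

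*and the standardized $X_\rho(f)$ converges in distribution to $\mathcal N(0,1)$.*

*Proof.* The reproducing property gives $\int\phi^2=\phi(0)>0$ and $\phi\le\phi(0)$, so Lemma 3 applies to $K$. Put $R=\sqrt\rho$ and $f_R=f(\cdot/R)$. Then $X_\rho(f)$ has the law of $X(f_R)$, whose mean is $\phi(0)\int f_R$.

*The variance.* By (1) with $k=2$ and the reproducing property, the variance is

$$V_R=\frac12\iint|f_R(x)-f_R(y)|^2|K(x,y)|^2\,dx\,dy=\frac12\int R^2\|f(\cdot+u/R)-f\|_2^2\;\phi(u)^2\,du.$$

By Plancherel's theorem, $R^2\|f(\cdot+u/R)-f\|_2^2$ is at most $\|u\cdot\nabla f\|_2^2$ and converges to it. Fatou's lemma then gives $V_R\to\sigma_f^2$.

The quadratic form $u\mapsto\|u\cdot\nabla f\|_2^2$ is positive definite, because $f$ is nonzero and compactly supported. So $\sigma_f^2>0$, and $\sigma_f^2$ is finite exactly when $\psi(u)=|u|\phi(u)$ lies in $L^2$.

*A general bound.* Fix $k\ge3$ and put $b=2\|f\|_\infty$. For $x\in\mathbb C$, let $g_x=f_R-f_R(x)$ and $v_x=g_xK_x$. Then $|g_x|\le b$ and $\int\|v_x\|_2^2\,dx=2V_R$. Lemma 3 can be written as

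$$C_k(f_R)=\int\sum_{\mathbf n}a_{\mathbf n}\langle W_{\mathbf n,x}v_x,v_x\rangle\,dx, \tag{4}$$

where $W_{\mathbf n,x}=g_x^{k-2}$ if $m=1$, and otherwise

$$W_{\mathbf n,x}=g_x^{n_1-1}Pg_x^{n_2}\cdots Pg_x^{n_m-1}.$$

Here functions act by multiplication. Since $\|W_{\mathbf n,x}\|\le b^{k-2}$, we get $|C_k(f_R)|\le2k^kb^{k-2}V_R$. Bounds of this type are known; see [BD]. If $\sigma_f^2=\infty$, then $C_k(f_R)/V_R^{k/2}\to0$, and the theorem follows.

*The case $\sigma_f^2<\infty$.* We show that $C_k(f_R)\to0$. Let $\ell$ be the Lipschitz constant of $f$, and put $\gamma_R(u)=\min(b,\ell|u|/R)$. Then

$$|g_x(x+u)|\le\gamma_R(u),\qquad R\,|v_x(x+u)|\le\ell\psi(u).$$

Hence, uniformly in $x$, we have $\|v_x\|_2=O(1/R)$ and, by dominated convergence, $\|g_xv_x\|_2=o(1/R)$.

Next, split $v_x$ at distance $s$ from $x$, and write $\psi_s=\psi1_{\{|u|\le s\}}$. Use the kernel of $P$ on the near part and $\|P\|\le1$ on the far part. This gives

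$$R\,\|g_xPv_x\|_2\le\ell\,\|\gamma_R\cdot(\phi*\psi_s)\|_2+b\ell\,\|\psi-\psi_s\|_2 .$$

We have $\phi*\psi_s\in L^2$, because $\phi\in L^2$ and $\psi_s\in L^1$. Letting $R\to\infty$ and then $s\to\infty$ shows that $\|g_xPv_x\|_2=o(1/R)$ uniformly in $x$.

Since $k\ge3$, each product $W_{\mathbf n,x}$ ends in $g_x$ or in $g_xP$. So the integrand of (4) is $o(R^{-2})$ uniformly in $x$. Let $D$ be a disc containing the $1$-neighbourhood of $\operatorname{supp}f$. The region $RD$ has area $O(R^2)$, so it contributes $o(1)$ to (4).

Outside $RD$ we have $g_x=f_R$. That region contributes at most $k^kb^{k-2}$ times

$$\int_{(RD)^c}\|v_x\|_2^2\,dx\le R^2\|f\|_2^2\int_{|u|\ge R}\phi^2\le\|f\|_2^2\int_{|u|\ge R}\psi^2\longrightarrow0 .$$

Thus $C_k(f_R)\to0$, and the method of moments finishes the proof. ∎

In particular, the application in [HR] to Weyl–Heisenberg processes extends, after standardization, to every window of norm one in $L^2(\mathbb R)$.

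### 3.2. Sharpness

Let $h=\rho^{-1/2}$ and $r=Nh$, where $N=N(\rho)$ is an odd positive integer with $N\to\infty$ and $r\to0$. For $n\in2\mathbb Z\times\mathbb Z$, put $Q_n=h(n+[0,1)^2)$ and

$$e_n=h^{-1}\Big(\sqrt{2/3}\;1_{Q_n}+\sqrt{1/3}\;1_{Q_n+(r,0)}\Big).$$

These are unit vectors with disjoint supports. So $K_\rho(x,y)=\sum_ne_n(x)e_n(y)$ is a reproducing kernel, and its process consists of independent points $Z_n$ with densities $e_n^2$.

As an envelope, take the sum of three continuous bumps of height $\rho$ and radius $2h$, centred at $0$ and $\pm(r,0)$, each constant within distance $\sqrt2\,h$ of its centre. The first two conditions of (H) hold, and $\rho\int|z|^3\phi_\rho\asymp\rho r^3$.

For $f\in C_c^3$ we have, uniformly in $n$,

$$f(Z_n)=f(hn)+r\beta_n\,\partial_1f(hn)+o(r),$$

where $\beta_n$ is Bernoulli with parameter $1/3$. Its second and third cumulants are $\kappa_2=2/9$ and $\kappa_3=2/27$. Only $O(\rho)$ indices $n$ contribute, and cumulants add over independent variables. Therefore

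$$C_{\rho,k}(f)=\tfrac12\rho r^k\Big(\kappa_k\int(\partial_1f)^k+o(1)\Big),\qquad k=2,3.$$

Two choices of $r$ are instructive.

* If $r\sim\rho^{-1/3}$, then $\rho\int|z|^3\phi_\rho$ stays bounded, but $C_{\rho,3}(f)\to\frac1{27}\int(\partial_1f)^3$, which is nonzero for suitable $f$. So the cumulants need not vanish if the limit in (H) is weakened to boundedness. For these kernels and $k=3$, Theorem 2 is sharp up to a constant factor.
* If $r\sim\rho^{-2/5}$, then (H) holds and $\operatorname{Var}X_\rho(f)\asymp\rho^{1/5}$ for $f\ne0$. So (H) does not force bounded variance, contrary to a passing remark in the proof in the arXiv version of [HR]. That remark is inessential there, and Section 2 uses no upper bound on the variance.
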